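\documentclass[10pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cN}{\mathcal N}
\newcommand{\eps}{\varepsilon}
\newcommand{\mat}[1]{\begin{pmatrix}#1\end{pmatrix}}

\begin{document}

\title[Combinatorial Periods on the Regular Pentagon]{A Short Proof of the Density-One Theorem for Combinatorial Periods on the Regular Pentagon}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kontorovich and Zhang proved that almost every even number is the combinatorial period of an asymmetric closed billiard path on the regular pentagon. We give a proof that needs no sieve, no primes in progressions and no table of cases. It also lowers their bound for the exceptional set from $X/(\log X)^{1/40}$ to $X/(\log X)^{1-o(1)}$.
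\end{abstract}

\maketitle

\section{Introduction}

A billiard trajectory in a polygon travels in a straight line, reflects in the sides, and is not continued through a vertex. It is \emph{closed} if it comes back to its starting point with its starting direction. Its \emph{combinatorial period} is the number of bounces in one circuit. On the regular pentagon, a closed trajectory is \emph{symmetric} if it is invariant under the rotations of the table, and \emph{asymmetric} otherwise.

Davis, Fuchs and Tabachnikov \cite{DFT} computed the periods in every periodic direction on the pentagon, and Davis and Leli\`evre \cite{DL} recast the answer in terms of the golden L. Computer experiments led the latter authors to the following conjecture, which we take in the form given in \cite[\S1]{KZ}.

\begin{conj}\label{conj:DL}
Apart from $2$, $12$, $14$ and $18$, each positive even integer is the combinatorial period of an asymmetric trajectory on the regular pentagon.
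\end{conj}

Kontorovich and Zhang \cite{KZ} showed that there are $\ll X/(\log X)^{1/40}$ exceptions up to $X$. The purpose of this note is to prove their theorem more simply. The argument gives a stronger bound at no extra cost.

\begin{thm}\label{thm:main}
As $X\to\infty$, the number of positive even integers up to $X$ that are not the combinatorial period of an asymmetric trajectory on the regular pentagon is
\[
\ll \frac{X(\log\log X)^{68}}{\log X}.
\]
In particular it is $\ll X/(\log X)^{1/40}$, and almost every even number occurs.
\end{thm}

The proof in \cite[\S4]{KZ} specializes a ternary cubic in five ways, one for each class modulo $5$, so that the trajectories are asymmetric. Each specialization is a bilinear polynomial, and it represents a given integer when an associated number has a prime factor in a prescribed residue class. The integers that fail this test are counted with a sieve bound for multiplicative functions and Mertens' theorem for arithmetic progressions.

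We keep from \cite{KZ} the idea of factoring a bilinear family of periods, and we use the same geometric input, recalled in \S\ref{sec:periods}. The new ingredient, in \S\ref{sec:moves}, is a parabolic element of the Veech group that corrects the symmetry of a trajectory without changing the linear form that gives its period. It treats all classes modulo $5$ by one calculation. In the resulting family, the divisor we need is $\equiv1$ modulo a fixed integer, and it need not be prime. The pigeonhole principle supplies such a divisor for every number with enough prime factors (\S\ref{sec:proof}). The only analytic fact left in the proof is Chebyshev's bound $\pi(Z)\ll Z/\log Z$.

\begin{rmk}
Several of the tools are old. Arithmetic progressions of periods around a cusp appear in \cite[Theorem 3]{DFT}. The pigeonhole step is the standard bound for the Davenport constant of a finite abelian group; see \cite{OOR} for its use in showing that the irreducibles among the integers $\equiv1\pmod q$ have density zero. Divisors $\equiv 1\pmod q$ also govern the values of $xyz+x+y+z$, as in \cite{CS} and \cite[\S5]{KZ}. Lemma \ref{lem:count} is a weak form of an inequality of Hardy and Ramanujan \cite{HR}, and we include its short proof.
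\end{rmk}

\section{Periods and the Golden L}\label{sec:periods}

Let $\phi=(1+\sqrt5)/2$. The Veech group of the golden L is the Hecke group $\Gamma$ generated by
\[
A=\mat{1&\phi\\0&1},\qquad S=\mat{0&-1\\1&0}.
\]
We write column vectors as pairs. The orbit $\cO=\Gamma\cdot(1,0)\subset\Z[\phi]^2$ is the set of long saddle connection vectors, or equivalently of short cylinder vectors \cite[\S2]{DL}. Each such vector in the first quadrant determines a closed billiard trajectory on the pentagon, whose period is known.

\begin{thm}[{\cite[Theorems 10 and 11]{DFT}, \cite{DL}}]\label{thm:DFT}
Suppose that $(a+b\phi,\,c+d\phi)\in\cO$, with $a,b,c,d\in\Z$, has both coordinates positive. If
\begin{equation}\label{eq:asym}
(d-b)+2(c-a)\equiv0\pmod 5,
\end{equation}
then the associated trajectory is asymmetric and has combinatorial period $2(a+b+c+d)$. Otherwise it is symmetric, and its period is five times as large.
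\end{thm}

The same formulation is used in \cite[\S2]{KZ}. We restate it in terms of the ring $\Z[\phi]$. Define the additive map $L:\Z[\phi]\to\Z$ by $L(a+b\phi)=a+b$. Since $\phi^2=\phi+1$, its values on powers of $\phi$ are Fibonacci numbers:
\begin{equation}\label{eq:fib}
L(\phi^2)=2,\qquad L(\phi^3)=3,\qquad L(\phi^4)=5,\qquad L(\phi^5)=8.
\end{equation}
Reduction modulo $\sqrt5$ is the ring homomorphism $\Z[\phi]\to\Z/5\Z$ that sends $\phi$ to $3$. For $x=a+b\phi$ and $y=c+d\phi$, it sends $2(y-x)$ to the left side of \eqref{eq:asym}. Let $\cN$ be the set of integers $N$ such that $2N$ is the combinatorial period of an asymmetric trajectory. Theorem \ref{thm:DFT} then gives
\begin{equation}\label{eq:crit}
(x,y)\in\cO,\quad x,y>0,\quad x\equiv y \pmod{\sqrt5}
\qquad\Longrightarrow\qquad L(x+y)\in\cN .
\end{equation}

\section{Two Parabolic Moves}\label{sec:moves}

The group $\Gamma$ contains $S^2=-I$ and the matrices
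\[
B=SA^{-1}S^{-1}=\mat{1&0\\\phi&1},\qquad
C=ASA=\mat{\phi&\phi\\1&\phi},\qquad
P=C^{-1}BC .
\]
The first coordinate of $C(x,y)$ is $\phi(x+y)$, and $C^{-1}(0,1)=(-\phi,\phi)$. Hence, with $s=x+y$,
\[
P^j(x,y)=(x-j\phi^3s,\ y+j\phi^3s),\qquad
A^{5n}(x,y)=(x+5n\phi y,\ y).
\]
These two moves act separately on the two quantities in \eqref{eq:crit}:
\begin{itemize}
\item $P^j$ fixes $x+y$, and changes $x-y$ by $-2j\phi^3s\equiv js\pmod{\sqrt5}$;
\item $A^{5n}$ fixes $x-y$ modulo $\sqrt5$, and increases $L(x+y)$ by $5nL(\phi y)$.
\end{itemize}
We use the first to meet the congruence in \eqref{eq:crit}, and the second to move into the first quadrant.

\begin{prop}\label{prop:family}
For each residue class $r$ modulo $5$ there are $\eps\in\{\pm1\}$ and $j\in\{0,1,2,3,4\}$ such that the linear polynomial
\[
F(t)=(8j+2)\,t-\eps(3j+2)
\]
satisfies $t+5nF(t)\in\cN$ for all integers $n\ge1$ and $t\ge2$ with $t\equiv r\pmod5$.
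\end{prop}

\begin{proof}
Choose $\eps=\pm1$ with $r+\eps\not\equiv0\pmod 5$. Put $m=t-\eps\ge1$, and start from the vector
\[
w=(\eps,\,m\phi)=B^{\eps m}(\eps,0)\in\cO .
\]
Its coordinate sum $s=\eps+m\phi$ satisfies
\[
s>0,\qquad L(s)=t,\qquad s\equiv3(r+\eps)\not\equiv0\pmod{\sqrt5}.
\]
By the first property above, there is a $j\in\{0,\dots,4\}$ for which the two coordinates of $P^jw$ are congruent modulo $\sqrt5$. This $j$ depends only on $w$ modulo $\sqrt5$, and hence only on $r$. Now
\[
A^{5n}P^jw=(s-y+5n\phi y,\ y),\qquad\text{where }\ y=m\phi+j\phi^3s>0 .
\]
Both coordinates are positive, and they are still congruent. So \eqref{eq:crit} gives $t+5nL(\phi y)\in\cN$. Finally, by \eqref{eq:fib},
\[
L(\phi y)=L(m\phi^2+j\eps\phi^4+jm\phi^5)=2m+5j\eps+8jm=F(t).\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Fix a class $r$ modulo $5$, let $F$ be as in Proposition \ref{prop:family}, and put $q=5(8j+2)$. For $t\ge2$ we have $0<F(t)\le48t$, and also $F(1)\le48$. Because $F$ is linear with slope $q/5$,
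\[
F\bigl(t+5nF(t)\bigr)=(1+qn)\,F(t).
\]
So to represent $N$ we look for a divisor of $F(N)$ that is $\equiv1\pmod q$. Write $\omega(M)$ for the number of distinct primes dividing $M$.

\begin{lem}\label{lem:pigeon}
If $N\ge2$, $N\equiv r\pmod5$ and $\omega(F(N))\ge70$, then $N\in\cN$.
\end{lem}

\begin{proof}
The modulus $q\in\{10,50,90,130,170\}$ has at most three prime factors and at most $64$ invertible residue classes. Take distinct primes $p_1,\dots,p_{64}$ that divide $F(N)$ but not $q$. Two of the $65$ products
\[
1,\quad p_1,\quad p_1p_2,\quad\dots,\quad p_1p_2\cdots p_{64}
\]
are congruent modulo $q$. Their quotient is a divisor of $F(N)$ of the form $1+qn$ with $n\ge1$. Write $F(N)=(1+qn)d$. At least six primes divide $d$, so $d>48\ge F(1)$.

Set $t=N-5nd$. Then $t\equiv r\pmod 5$ and $F(t)=F(N)-qnd=d$. As $F$ is increasing, $t\ge2$. Thus $N=t+5nF(t)$ lies in $\cN$ by Proposition \ref{prop:family}.
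\end{proof}

It remains to see that integers with boundedly many prime factors are rare.

\begin{lem}\label{lem:count}
For fixed $K\ge1$ and $Y\to\infty$,
\[
\#\{M\le Y:\ \omega(M)\le K\}\ll_K \frac{Y(\log\log Y)^{K-1}}{\log Y}.
\]
\end{lem}

\begin{proof}
Let $Q$ denote a prime power. By Chebyshev's bound there are $\ll Z/\log Z$ values $Q\le Z$, since the higher powers contribute only $O(\sqrt Z\log Z)$. Partial summation gives $\sum_{Q\le Y}1/Q\ll\log\log Y$.

We may discard all $M\le\sqrt Y$. Each remaining $M$ is a product of at most $K$ prime powers. So $M=Qh$, where $Y^{1/(2K)}\le Q\le Y/h$ and $h$ is a product of at most $K-1$ prime powers. For each $h$ that occurs, there are $\ll_K Y/(h\log Y)$ choices of $Q$. Summing over $h$ proves the lemma, because
\[
\sum_h\frac1h\le\Bigl(1+\sum_{Q\le Y}\frac1Q\Bigr)^{K-1}\ll_K(\log\log Y)^{K-1}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
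By Lemma \ref{lem:pigeon}, the map $F$ sends the integers $N\notin\cN$ with $2\le N\le X$ and $N\equiv r\pmod 5$ injectively to positive integers $M\le48X$ with $\omega(M)\le69$. By Lemma \ref{lem:count} there are $\ll X(\log\log X)^{68}/\log X$ of these. Summing over the five classes $r$ gives the theorem.
\end{proof}

\begin{rmk}
The construction is explicit. For $r=2$ we may take $\eps=1$ and $j=3$, so that $F(t)=26t-11$ and $q=130$. For $N=207$ we have $F(N)=41\cdot131$, which gives $n=1$ and $t=2$. The vector is
\[
A^5P^3(1,\phi)=(72+110\phi,\ 9+16\phi).
\]
It satisfies \eqref{eq:asym}, and its trajectory has period $2(72+110+9+16)=414$.
\end{rmk}

\begin{rmk}
The construction produces $N$ only when $F(N)$ has a divisor $1+qn$ with $n\ge1$. Like the argument of \cite{KZ}, it therefore leaves Conjecture \ref{conj:DL} itself open.
\end{rmk}

\end{document}
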